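# The CFL condition implies the energy inequality: high-order implicit–explicit schemes for the Navier–Stokes and Euler equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multistep schemes that treat the Stokes operator implicitly and nonlinear convection explicitly. We prove that the unmodified third- and fourth-order BDF/extrapolation schemes satisfy the energy inequality, up to a factor $1+\varepsilon$, as long as the local Courant number of the computed solution stays below a threshold $\lambda(\varepsilon)$. No smoothness is assumed. The constants do not depend on the viscosity $\nu\ge0$, the mesh size or the number of steps. Among methods with a strongly $A(0)$-stable implicit part, this property is equivalent to the positivity of one coefficient, and there is no order barrier. For smooth solutions we obtain the error bound $O(\tau^p+h^{k+1/2}+\nu^{1/2}h^k)$ under the hyperbolic condition $\tau\lesssim h$.

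## 1. Introduction

Flows at high Reynolds number are commonly computed with explicit convection and a time step chosen by the Courant condition $\tau|u_h|/h\le\lambda$. The space discretization is designed to respect the energy balance. Does the fully discrete scheme still respect it, even when the flow is not resolved?

### Known results

Below, $k$ is the polynomial degree in space.

* Burman, Garg and Guzmán [1, 2] treat the linear Oseen equations with second-order implicit–explicit (IMEX) schemes. They prove stability and an $O(\tau^2+h^{k+1/2})$ error bound at high Reynolds number. They need $\tau\lesssim h$ for $k=1$ and $\tau\lesssim h^{4/3}$ for $k\ge2$.
* For the nonlinear equations, García-Archilla and Novo [3] prove viscosity-robust error bounds for IMEX BDF2 under $\tau\lesssim h^2$. Han, Hou and Zhao [4] study stability and convergence of a second-order Runge–Kutta scheme for the Euler equations. They obtain $O(\tau^2+h^{k+1/2})$ under $\tau\lesssim h^{4/3}$.
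* At higher order, robust bounds are known for fully implicit BDF schemes [5]. IMEX BDF schemes up to order six are analysed in [6] by parabolic estimates, which need $\nu>0$. See [7, 8] for long-time bounds for viscous flow.
* High-order explicit methods are known to be stable under $\tau\lesssim h$ for linear autonomous problems. See [9, 10] for Runge–Kutta methods and [11] for the Adams–Bashforth methods of orders three and four.
* For general nonlinear problems there are negative results on the energy stability of explicit methods [12]. Stability can be enforced by modifying the scheme, through relaxation [13] or an auxiliary variable [14].

### What is new

1. **A nonlinear energy inequality under the Courant condition alone** (Theorem 1). It holds for arbitrarily rough discrete solutions, uniformly in viscosity, mesh size and time. I know of no earlier result of this kind for a standard high-order scheme with explicit convection.
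2. **An exact criterion** for this property (Theorem 2 and Proposition 3). Among the BDF/extrapolation schemes it holds precisely for orders three and four. Other schemes have it at arbitrarily high order. The time-stepping methods of [1, 2] do not have it.
3. **A viscosity-robust error estimate for the nonlinear equations under $\tau\lesssim h$** (Theorem 4). It covers dimensions two and three, every degree $k$, and arbitrarily high order in time.

Here is the idea for BDF3. Let $\delta$ be the backward difference in time. Testing with the extrapolated velocity removes the convection term. Up to telescoping terms, the time derivative contributes
$$\tfrac34\|\delta^2u^n\|^2-\tfrac{11}{12}\|\delta^3u^n\|^2 .$$
The scheme bounds $\delta^3u$ by the second difference of the convection term. A Gagliardo–Nirenberg inequality *in the time index*, applied cell by cell, bounds that difference in $\ell^2$ by the Courant number times $\delta^2u$. After summation in time, the positive term therefore dominates.

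## 2. Setting and main results

### 2.1 Time discretization

Polynomials in $z$ act on sequences by $zu^n=u^{n-1}$. Put $\delta=1-z$. A method is a triple of real polynomials $(\alpha,\beta,\gamma)$ of degree at most $q$. It is **admissible** if:

* **(M1)** $\alpha(1)=0$, $-\alpha'(1)=\beta(1)=\gamma(1)=1$, and $\gamma(0)=0$.
* **(M2)** The polynomials $\alpha/\delta$, $\beta$, and $\alpha+x\beta$ for $x>0$ have no zeros in $|z|\le1$.

Condition (M1) is consistency together with explicitness of $\gamma$. Condition (M2) is strong $A(0)$-stability of the implicit part. We say that the method has **order $p$** if $\alpha(e^{-s})=s+O(s^{p+1})$ and both $\beta(e^{-s})$ and $\gamma(e^{-s})$ are $1+O(s^p)$.

The BDF/extrapolation method BDF$p$/EXT$p$ is
$$\alpha=\sum_{j=1}^p\delta^j/j,\qquad\beta=1,\qquad\gamma=1-\delta^p .$$
It is admissible for $p\le6$, by the classical stability properties of BDF [15].

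On $|z|=1$, the function $\operatorname{Re}(\alpha\bar\gamma)$ is a polynomial in $|\delta|^2$ without constant term. For an admissible method it is not identically zero. Otherwise $\gamma/\alpha-(1+z)/(2\delta)$ would be holomorphic on the closed disc, imaginary on the circle, and equal to $-1/2$ at the origin. We may therefore define $m\ge1$ and $\kappa\neq0$ by
$$\operatorname{Re}(\alpha\bar\gamma)=\kappa|\delta|^{2m}+O(|\delta|^{2m+2}),\qquad |z|=1 .$$
The condition $\kappa>0$ is the classical one that the explicit method damps slow scalar oscillations.

### 2.2 Space discretization

Let $H$ be a finite-dimensional real Hilbert space. Let $A$ and $S^n$ be symmetric positive semidefinite operators on $H$. The stabilization $S^n$ may depend on $n$ and on the solution in any way.

Let $B:H\times H\to H$ be bilinear. We assume that there are finitely many seminorms $|\cdot|_K$ and weights $\omega_K\ge0$ such that, for all $u,w\in H$,
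$$(B(u,u),u)=0,\qquad \|B(w,u)\|^2\le\sum_K\omega_K^2|w|_K^2|u|_K^2,\qquad\sum_K|u|_K^2\le\|u\|^2. \tag{B}$$
The **Courant number** is the seminorm
$$\operatorname{Co}(u)=\tau\max_K\omega_K|u|_K .$$
It satisfies $\|\tau B(w,u)\|\le\operatorname{Co}(w)\|u\|$.

Given $u^0,\dots,u^{q-1}\in H$, the scheme is
$$\alpha u^n+\tau A\beta u^n+\tau B(v^n,v^n)+\tau S^nv^n=\tau f^n,\qquad v^n=\gamma u^n,\quad n\ge q. \tag{1}$$
We also consider the variant that extrapolates the nonlinear term:
$$\alpha u^n+\tau A\beta u^n+\tau\gamma\mathcal N^n=0,\qquad\mathcal N^n=B(u^n,u^n)+S^nu^n. \tag{2}$$

**Finite elements.** Let $H\subset L^2(\Omega)^d$ consist of discretely divergence-free fields of degree at most $k$ on a shape-regular simplicial mesh. For continuous elements, define
$$(B(w,u),\phi)=\tfrac12\big[(w\cdot\nabla u,\phi)-(w\cdot\nabla\phi,u)\big].$$
For $H(\mathrm{div})$ elements, use the form $b$ of Section 5. Let $|u|_K$ be $(d+2)^{-1/2}$ times the $L^2$ norm over the cell $K$ and its face neighbours. Inverse and trace inequalities give (B) with $\omega_K=Ch_K^{-1-d/2}$. Hence
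$$\operatorname{Co}(u)\le C\max_K\tau\|u\|_{L^\infty(K)}/h_K,$$
which is the usual local Courant number. For upwind, gradient-jump and Smagorinsky terms, inverse inequalities also bound $\tau\|S^n\|$ by a Courant number.

**Equal-order elements.** The pressure stabilization of [1, 2] is included when $\beta=1$. There the momentum equation contains $G\pi$, the constraint is $G^*u+S_p\pi=0$, and $(G\pi,\phi)=-(\pi,G^*\phi)$. Take $H=\{u:G^*u\in\operatorname{ran}S_p\}$. For $\phi\in H$ the pressure term equals $(S_p^{+}G^*u,G^*\phi)$, where $S_p^+$ is the pseudoinverse. This form is symmetric and nonnegative, so it can be included in $A$.

**Fourier–Galerkin.** On the torus, let $H$ consist of the divergence-free trigonometric polynomials with wave numbers $|\xi|\le1/h$. Let $B(w,u)$ be the projection of $\operatorname{div}(u\otimes w)$ onto $H$. Then $\|B(w,u)\|\le h^{-1}\||w||u|\|$. Let $K$ run over the nodes of a uniform quadrature rule that is exact for quartic expressions. This gives (B) with $\operatorname{Co}(u)\le\tau\|u\|_\infty/h$.

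### 2.3 Results

We extend solutions by $u^n=u^0$ for $n<0$. Put $X=\tau A$ and
$$|u|_X^2=(Xu,u),\qquad\|u\|_\pm=\|(1+X)^{\pm1/2}u\| .$$
The norms $\|\cdot\|_+$ and $\|\cdot\|_-$ are dual. Also $\|u\|_-\le\|u\|$ and $\|Xu\|_-\le|u|_X$. For $N\ge q$ define
$$I=\sum_{j=0}^{q-1}\big(\|u^j-u^0\|^2+|u^j|_X^2\big),\qquad M=M_N=\max_{n\le N}\|u^n\|^2,$$
$$D_j=\sum_{n\le N}\|\delta^ju^n\|^2,\qquad E^N=\max\big(\|u^N\|^2,\|v^{N+1}\|^2\big).$$
The start-up term $I$ is $O(\tau)$ for a smooth, consistent start. Note that $v^{N+1}$ involves only $u^n$ with $n\le N$.

The Courant condition is
$$\operatorname{Co}(u^n)\le\lambda\quad(n<N),\qquad\tau\|S^n\|\le\lambda\quad\text{for all $S^n$ used up to step $N$}. \tag{CFL}$$

**Theorem 1 (energy inequality).** *Let the method be admissible with $\kappa>0$, and let $0<\varepsilon<1$. There are $\lambda>0$ and $C_\varepsilon$, depending only on the method and on $\varepsilon$, such that (CFL) implies the following.*

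*(a) Every solution of (1) satisfies*
$$\begin{aligned}E^N+(2-\varepsilon)\tau\sum_{n=q}^N&((A+S^n)v^n,v^n)+\kappa D_m\\&\le\|u^0\|^2+2\tau\sum_{n=q}^N(f^n,v^n)+\varepsilon M+C_\varepsilon\Big(I+\sum_{n=q}^N\|\tau f^n\|_-^2\Big).\end{aligned} \tag{3}$$
*If $f=0$, then*
$$\boxed{\ \|u^N\|^2+(2-\varepsilon)\tau\sum_{n=q}^N((A+S^n)v^n,v^n)\le(1+\varepsilon)\|u^0\|^2+C_\varepsilon I.\ } \tag{4}$$

*(b) Suppose that $\gamma/z$ has no zeros in $|z|\le1$, as is true for EXT3 and EXT4. Then every solution of (2) satisfies (4) with $((A+S^{n-1})u^{n-1},u^{n-1})$ as the summand.*

Condition (CFL) by itself only bounds the velocity by a multiple of $h/\tau$. It gives no bound in terms of the initial energy, and none on the total dissipation. The usual step-by-step estimate allows an energy gain of order $\lambda^2\|u^n\|^2$ at *each* step. In (4) the gain over *all* steps is at most $\varepsilon\|u^0\|^2$, apart from the start-up term.

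**Theorem 2 (the criterion is exact).** *Let $\kappa<0$.*

*(a) Assume only (M1). Consider the Fourier–Galerkin Euler equations on $\mathbb T^2$, with $A=S^n=0$, $f=0$, and any $h\le1$ and $\tau>0$. For every $\lambda>0$ and $\Lambda>1$, there are $N$ and a solution of (1) satisfying (CFL) such that*
$$I\le\|u^0\|^2/\Lambda,\qquad\|u^N\|\ge\Lambda\|u^0\|.$$

*(b) If the method is admissible, there are $\lambda_0>0$ and $C$, depending only on the method, with the following property. Every solution of (1) with $f=0$ that satisfies (CFL) with $\lambda\le\lambda_0$ obeys*
$$\|u^N\|^2\le C(\|u^0\|^2+I)\exp(C\lambda^{2m}N).$$

Thus an admissible method has the property of Theorem 1(a) if and only if $\kappa>0$. For $m=2$ and velocities bounded by $U$, part (b) gives finite-time stability under $\tau\lesssim(h/U)^{4/3}$. This is a nonlinear form of the 4/3-CFL condition of [2].

**Proposition 3.** *For BDF$p$/EXT$p$ the values of $m$ and $\kappa$ are:*

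| $p$ | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $m$ | 1 | 2 | 2 | 3 | 3 | 4 |
| $\kappa$ | $-1/2$ | $-3/4$ | $3/4$ | $5/3$ | $-5/6$ | $-21/8$ |

*The Crank–Nicolson/Adams–Bashforth method of [1] has $m=2$ and $\kappa=-1/4$. There are admissible methods with $\kappa>0$ of arbitrarily high order.*

The error estimate is stated in Section 5.

## 3. Four lemmas

In Sections 3 and 4, constants depend only on the method and on their subscripts.

Let $|\cdot|$ be a seminorm, $(w^n)_{n\le N}$ a bounded sequence, and $r\ge1$. Define the one-sided maximal function
$$\mu_r^n=\sup_{L\ge1}\frac1L\sum_{i=0}^{L-1}|\delta^rw^{n-i}| .$$
The Hardy–Littlewood maximal inequality on $\ell^2(\mathbb Z)$ gives
$$\sum_{n\le N}(\mu_r^n)^2\le C\sum_{n\le N}|\delta^rw^n|^2. \tag{5}$$

The first lemma is a discrete, one-sided version of a pointwise interpolation inequality of Maz'ya and Shaposhnikova [16].

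**Lemma 1.** *For $0\le j<r$ and every integer $L\ge1$,*
$$|\delta^jw^n|\le C_r\Big(L^{-j}\sum_{l=0}^{r-1}|w^{n-lL}|+L^{r-j}\mu_r^n\Big). \tag{6}$$
*With $Y=\sup_n|w^n|$ and $0\le j\le r$,*
$$|\delta^jw^n|\le C_rY^{1-j/r}(\mu_r^n)^{j/r}. \tag{7}$$

*Proof.* Let $P(t)=\sum_{l<r}(-1)^l\binom tl\delta^lw^n$. Newton's formula with remainder states that, for integers $i\ge0$,
$$w^{n-i}=P(i)+(-1)^r\sum_{l=0}^{i-r}\binom{i-1-l}{r-1}\delta^rw^{n-l}.$$
Hence $|P(i)|\le|w^{n-i}|+i^r\mu_r^n$.

Write $P(t)=\sum_{l<r}P(lL)\,\ell_l(t/L)$, where the $\ell_l$ are the Lagrange polynomials for the nodes $0,\dots,r-1$. Take the $j$-th forward difference at $t=0$. On the left it is $(-1)^j\delta^jw^n$. For each $\ell_l(t/L)$ it is $O(L^{-j})$. This proves (6).

Inequality (7) is trivial for $j=0$ and $j=r$, so let $0<j<r$. If $\mu_r^n=0$, let $L\to\infty$ in (6). Otherwise put $x=(Y/\mu_r^n)^{1/r}$. Since $\mu_r^n\le2^rY$, we have $x\ge1/2$. Take $L=\lceil x\rceil\le2x$ in (6). ∎

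The next lemma is a product estimate of Moser type in the time index.

**Lemma 2.** *If $w^n$ is constant for $n\le0$, then*
$$\sum_{n\le N}\|\tau\delta^r[B(w,w)]^n\|^2\le C_r\max_{n\le N}\operatorname{Co}(w^n)^2\sum_{n\le N}\|\delta^rw^n\|^2 .$$

*Proof.* The discrete Leibniz rule is
$$\delta^r[B(y,w)]^n=\sum_{j=0}^r\binom rjB(\delta^jy^n,\delta^{r-j}w^{n-j}). \tag{8}$$
Apply (7) with the seminorm $|\cdot|_K$, and write $Y_K$ and $\mu_K^n$ for the corresponding quantities. This gives
$$|\delta^jw^n|_K\,|\delta^{r-j}w^{n-j}|_K\le C_rY_K(\mu_K^n)^{j/r}(\mu_K^{n-j})^{1-j/r}\le C_rY_K(\mu_K^n+\mu_K^{n-j}).$$
We have $\tau\omega_KY_K\le\max_n\operatorname{Co}(w^n)$. By (B) and (8), the left side of the lemma is therefore at most
$$C_r\max_n\operatorname{Co}(w^n)^2\sum_K\sum_{n\le N}(\mu_K^n)^2.$$
Now use (5) for each $K$, and then $\sum_K|\cdot|_K^2\le\|\cdot\|^2$. ∎

The remaining two lemmas are linear. They hold for every admissible method.

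**Lemma 3.** *If $y^n=0$ for $n<0$, then*
$$\sum_{n\le N}\|\delta y^n\|_+^2\le C\sum_{n\le N}\|(\alpha+X\beta)y^n\|_-^2 .$$

*Proof.* For $x\ge0$ let $k_x=(1+x)\delta/(\alpha+x\beta)$. By (M2), this function is holomorphic on the closed unit disc. We claim that it is bounded on the circle, uniformly in $x$.

For large $x$ this follows from $\beta\ne0$. For bounded $x$ and $z$ away from $1$, it follows by compactness. For bounded $x$ and $z$ near $1$, we have $\alpha/\beta=\delta+O(|\delta|^2)$, so
$$|\alpha/\beta+x|\ge|\operatorname{Im}(\alpha/\beta)|\ge|\delta|/2 .$$
This proves the claim.

Diagonalize $X$. In an eigendirection with eigenvalue $x$, put $g=(\alpha+x\beta)y$. Then $(1+x)\delta y$ is the convolution of $g$ with the Taylor coefficients of $k_x$. Its values for $n\le N$ do not change if we set $g^n=0$ for $n>N$. Parseval's identity gives
$$(1+x)^2\sum_{n\le N}|\delta y^n|^2\le C\sum_{n\le N}|g^n|^2.$$
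Divide by $1+x$ and sum over the eigendirections. ∎

**Lemma 4.** *Let $(u^n)_{n\le N}$ be any sequence that is constant for $n\le0$. Put $g=(\alpha+X\beta)u$ and $v=\gamma u$. For $0<\varepsilon<1$ and either sign of $\kappa$,*
$$E^N+(2-\varepsilon)\sum_{n=q}^N|v^n|_X^2+2\kappa D_m\le\|u^0\|^2+2\sum_{n=q}^N(g^n,v^n)+\varepsilon M+C_\varepsilon\Big(I+\sum_{n\le N}\|\delta^mg^n\|_-^2\Big).$$

*Proof.* **Step 1: two identities.** For any symmetric bilinear form, $\langle u^{n-i},u^{n-j}\rangle$ differs from $\langle u^n,u^{n-|i-j|}\rangle$ by a telescoping term. So, for real polynomials $P$ and $Q$, the expression $\langle Pu^n,Qu^n\rangle$ is determined up to telescoping terms by $\operatorname{Re}(P\bar Q)$ on the unit circle.

Both $\operatorname{Re}(\alpha\bar\gamma)$ and $\operatorname{Re}(\beta\bar\gamma)-|\gamma|^2$ are polynomials in $|\delta|^2$ without constant term. Therefore
$$2(\alpha u^n,v^n)=G^n-G^{n-1}+2\kappa\|\delta^mu^n\|^2+\sum_{j=m+1}^qa_j\|\delta^ju^n\|^2,$$
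$$2(X\beta u^n,v^n)=F^n-F^{n-1}+2|v^n|_X^2+\sum_{j=1}^qb_j|\delta^ju^n|_X^2 .$$
Here
$$G^n=\sum_{i,j=0}^{q-1}G_{ij}(u^{n-i},u^{n-j}),\qquad F^n=\sum_{i,j=0}^{q-1}F_{ij}(Xu^{n-i},u^{n-j}),$$
and all coefficients depend only on the method.

Insert the scalar sequence $u^n=n$ in the first identity. The left side is $2n+O(1)$ and the right side is $2n\sum G_{ij}+O(1)$. Hence $\sum G_{ij}=1$.

**Step 2: the end terms.** Put
$$\Delta=\max_{n\le N}\|\delta u^n\|,\quad V=\sum_{n=0}^N|u^n|_X^2,\quad W=\sum_{n=1}^N|\delta u^n|_X^2,\quad R=\sum_{n\le N}\|\delta^{m+1}u^n\|_+^2 .$$
Since $\sum G_{ij}=1$ and $\gamma(1)=1$,
$$|G^N-E^N|+\big|G^{q-1}-\|u^0\|^2\big|\le CM^{1/2}\Delta .$$
Summing $|u^n|_X^2-|u^{n-1}|_X^2\le2|u^n|_X|\delta u^n|_X$ gives $\max_n|u^n|_X^2\le I+2\sqrt{VW}$. Thus
$$|F^N|+|F^{q-1}|\le C(I+\sqrt{VW}).$$
Also $W\le4V$, so $W\le2\sqrt{VW}$. Finally, $\sum_{n<q}\|\delta^mu^n\|^2\le CI$.

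Adding the two identities and summing from $q$ to $N$ now gives
$$E^N+2\sum_{n=q}^N|v^n|_X^2+2\kappa D_m\le\|u^0\|^2+2\sum_{n=q}^N(g^n,v^n)+C\big(I+R+M^{1/2}\Delta+\sqrt{VW}\big). \tag{9}$$

**Step 3: interpolation.** Use (6) with $j=1$ and $r=m+1$, together with (5), first for $\|\cdot\|$ and then for $|\cdot|_X$. We get
$$\Delta\le CL^{-1}M^{1/2}+C_LR^{1/2},\qquad W\le CL^{-2}V+C_L(I+R).$$
In the second bound, $I$ accounts for the $O(L)$ terms with negative index. By Young's inequality,
$$M^{1/2}\Delta+\sqrt{VW}\le CL^{-1}(M+V)+C_L(I+R).$$

Since $\delta$ divides $1-\gamma$, we have $V\le I+2\sum_{n=q}^N|v^n|_X^2+CW$. For large $L$ it follows that
$$V\le4\sum_{n=q}^N|v^n|_X^2+C_L(I+R).$$
Choose $L=L(\varepsilon)$ large. The last term of (9) is then at most
$$\varepsilon M+\varepsilon\sum_{n=q}^N|v^n|_X^2+C_\varepsilon(I+R).$$
Lemma 3 with $y=\delta^mu$ gives $R\le C\sum_{n\le N}\|\delta^mg^n\|_-^2$. This completes the proof. ∎

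## 4. Proofs of the stability results

### Proof of Theorem 1(a)

Assume $\lambda\le1$. Since $\gamma(0)=0$, (CFL) gives $\operatorname{Co}(v^n)\le C\lambda$ for all $n\le N$. With $g$ as in Lemma 4, define $\chi^n$ for $n\le N$ by
$$g^n=-\tau B(v^n,v^n)+\chi^n .$$

For $n\ge q$, the scheme gives $\chi^n=\tau f^n-\tau S^nv^n$. Since $0\le\tau S^n\le\lambda$,
$$\|\tau S^nv^n\|^2\le\lambda\tau(S^nv^n,v^n).$$
For $n<q$ we have
$$\|\chi^n\|_-\le\|\alpha u^n\|+|\beta u^n|_X+C\lambda\|v^n\|\le C(I^{1/2}+\lambda M^{1/2}).$$
Moreover, $\chi^n$ is constant for $n\le0$.

Apply Lemma 2 to the convection term and the triangle inequality to $\delta^j\chi$. For $1\le j\le m$ this yields
$$\sum_{n\le N}\|\delta^jg^n\|_-^2\le C(\lambda^2D_j+\Theta), \tag{10}$$
where
$$\Theta=I+\lambda^2M+\lambda\tau\sum_{n=q}^N(S^nv^n,v^n)+\sum_{n=q}^N\|\tau f^n\|_-^2 .$$

By (B), for $n\ge q$,
$$(g^n,v^n)=\tau(f^n,v^n)-\tau(S^nv^n,v^n).$$
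Insert this and (10), with $j=m$, into Lemma 4 with parameter $\varepsilon/2$. Choose $\lambda$ so small that $CC_{\varepsilon/2}\lambda\le\min(\kappa,\varepsilon/2)$. This gives (3).

Now let $f=0$. Use (3) with $\varepsilon'=\varepsilon/2$ at every level between $q$ and $N$. For $j<q$, use instead
$$\|u^j\|^2\le\|u^0\|^2+\varepsilon'M+I/\varepsilon'.$$
Together these give $M\le2\|u^0\|^2+C_\varepsilon I$. Substituting this into (3) with parameter $\varepsilon'$ gives (4). ∎

### Proof of Theorem 1(b)

We use Dahlquist's correspondence between multistep and one-leg methods (see [15]). The function $\psi=z/\gamma$ has exponentially decaying Taylor coefficients, and $\psi(1)=1$. Put $w=\psi u$. Then:

* $w^n=u^0$ for $n\le0$, and $\gamma w^n=u^{n-1}$;
* the start-up term of $w$ is at most $CI$;
* $\operatorname{Co}(w^n)\le C\lambda$ for $n<N$.

Set $\mathcal N^n=\mathcal N^0$ for $n<0$, and let $\rho^n$ be the left side of (2). It vanishes for $q\le n\le N$. For $n<q$ it satisfies $\|\rho^n\|_-\le C(I^{1/2}+\lambda\|u^0\|)$.

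Applying $\psi$ shows that $w$ solves (1), with $v^n=u^{n-1}$, stabilization $S^{n-1}$, and $\tau f=\psi\rho$. By exponential decay,
$$\sum_{n=q}^N\|\tau f^n\|_-\le C(I^{1/2}+\lambda\|u^0\|).$$

Apply (3) to $w$, with $M$ now referring to $w$. We have
$$\max_{q\le n\le N}\|v^n\|_+^2\le CM+\sum_{n=q}^N|v^n|_X^2.$$
So the terms containing $f$ are at most
$$\varepsilon M+\varepsilon\sum_{n=q}^N|v^n|_X^2+C_\varepsilon(I+\lambda^2\|u^0\|^2).$$
Decrease $\lambda$ so that $C_\varepsilon\lambda^2\le\varepsilon$. For small $\varepsilon$ we can then eliminate $M$ as in part (a). Since $E^N\ge\|v^{N+1}\|^2=\|u^N\|^2$, the claim follows after renaming $\varepsilon$. ∎

### Proof of Theorem 2

**(a)** Let $U,c>0$ and put
$$u^n=\big(U,\ c\operatorname{Re}e^{ns+ix_1}\big).$$
This solves (1) if $\varphi(s)=-i\tau U$, where $\varphi(s)=(\alpha/\gamma)(e^{-s})=s+O(s^2)$. For small $U$ there is such an $s$ near $0$, and $\operatorname{Im}s\ne0$. Since $\kappa<0$,
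$$\operatorname{Re}\varphi(i\operatorname{Im}s)<0=\operatorname{Re}\varphi(s).$$
As $\operatorname{Re}\varphi'>0$ near $0$, it follows that $\operatorname{Re}s>0$. Hence $\|u^n\|\to\infty$.

Take $U$ so small that $\operatorname{Co}\le\lambda$ on the ball of radius $2\Lambda\|(U,0)\|$ in $H$. Then take $c/U$ small enough to ensure the bound on $I$. Let $N$ be the first index with $\|u^N\|\ge\Lambda\|u^0\|$. For small $c/U$ we have $N\ge q$, and (CFL) holds.

**(b)** The proof of (10) did not use the sign of $\kappa$. Lemma 3 with $y=\delta^ju$ therefore gives
$$D_{j+1}\le C(\lambda^2D_j+\Theta),\qquad1\le j\le m.$$
Lemma 3 with $y^n=u^n\mathbf 1_{n\ge0}$ gives
$$D_1\le C\Big(\|u^0\|^2+\Theta+\lambda^2\sum_{n=0}^{N-1}\|u^n\|^2\Big).$$
Iterating,
$$D_m\le C\Big(\|u^0\|^2+\Theta+\lambda^{2m}\sum_{n=0}^{N-1}\|u^n\|^2\Big).$$

Insert this and (10) into Lemma 4 with $\varepsilon=1/4$. For small $\lambda_0$ the stabilization terms are absorbed, and we obtain
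$$\|u^N\|^2\le\tfrac12M_N+C(\|u^0\|^2+I)+C\lambda^{2m}\sum_{n=0}^{N-1}M_n .$$
Take the maximum over all levels up to $N$, and apply the discrete Gronwall lemma. ∎

### Proof of Proposition 3

Put $z=e^{-s}$ with $s=i\theta$. For BDF$p$/EXT$p$,
$$\alpha=s-\sum_{j>p}\delta^j/j,\qquad\bar\gamma=1-(1-e^s)^p .$$
The first even power of $s$ in $\alpha\bar\gamma$ is
$$\frac p{p+1}s^{p+1}\quad(p\text{ odd}),\qquad-\frac{p(p+1)}{2(p+2)}s^{p+2}\quad(p\text{ even}).$$
This gives the table. For the method of [1], $\alpha=\delta$ and $\gamma=(3z-z^2)/2$, so $\operatorname{Re}(\alpha\bar\gamma)=-|\delta|^4/4$.

Now let $p\equiv3\pmod4$. For an integer $L\geq1$ put $y=1-z^L$, so that $s=-L^{-1}\log(1-y)$ near $z=1$. Let $a$ be the Taylor polynomial of degree $p$ in $y$ of $s/(1-e^{-s})$. Its constant term is $1$ and its other coefficients are $O(1/L)$. On the closed unit disc $|y|\le2$, so $\operatorname{Re}a>0$ there when $L$ is large.

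Take $\alpha=\delta a$, $\beta=1$ and $\gamma=1-\delta^p$. For $|z|\le1$ with $z\ne1$, both $\delta$ and $a$ have positive real part. Hence $\alpha\notin(-\infty,0]$, which proves (M2). Finally, $\alpha=s+O(s^{p+2})$ and
$$\alpha\bar\gamma=s+s^{p+1}+O(s^{p+2}).$$
So the method is admissible, has order $p$, and has $\kappa=1$. ∎

## 5. Error estimate under the hyperbolic CFL condition

### 5.1 The method and the theorem

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope. We use quasi-uniform, shape-regular simplicial meshes, and assume $h,\tau\le1$ and $0\le\nu\le1$. Let $u$ solve
$$\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=f,\qquad\operatorname{div}u=0,$$
with $\pi(t)\in H^1$ and $u=0$ on $\partial\Omega$. If $\nu=0$, we require only $u\cdot\mathbf n=0$ on $\partial\Omega$.

Let $H$ consist of the divergence-free fields in $H_0(\operatorname{div};\Omega)$ that are piecewise polynomials of degree at most $k$. Write $[\cdot]$ and $\{\cdot\}$ for jumps and averages. With $F$ running over interior faces, set
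$$b(w,u,\phi)=\sum_K(w\cdot\nabla u,\phi)_K-\sum_F\int_F(w\cdot\mathbf n)[u]\cdot\{\phi\},$$
$$\sigma_w(u,\phi)=\frac12\sum_F\int_F|w\cdot\mathbf n|\,[u]\cdot[\phi].$$
For $w\in H$, integration by parts gives $b(w,u,\phi)=-b(w,\phi,u)$.

Let $a$ be $\nu$ times the symmetric interior penalty form for the Dirichlet Laplacian, with a fixed, sufficiently large penalty. Let $u_h^n$ solve (1), where $A$, $B$ and $S^n$ represent $a$, $b$ and $\sigma_{v^n}$, and $f^n$ is the projection of $f(t_n)$ onto $H$. This is the upwind $H(\mathrm{div})$ method. Each step is one Stokes-type solve with a fixed matrix. Inverse inequalities give
$$\tau\|S^n\|\le C\operatorname{Co}(v^n),\qquad\operatorname{Co}(\phi)\le C\tau h^{-1}\|\phi\|_\infty\le C\tau h^{-1-d/2}\|\phi\|. \tag{11}$$

Let $\Pi$ be the Raviart–Thomas interpolant of index $k$. We use the following standard facts [17, 18]; see also [4, §3].

* $\Pi$ is bounded in $L^\infty$ on continuous fields. It maps divergence-free fields with zero normal trace into $H$.
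* The error $\eta=\Pi\psi-\psi$ is orthogonal to $P_{k-1}(K)^d$ on each cell. With $\nabla_h$ the cellwise gradient,
$$\|\eta\|+h^{1/2}\Big(\sum_K\|\eta\|_{\partial K}^2\Big)^{1/2}\le Ch^{k+1}\|\psi\|_{H^{k+1}},\qquad\|\eta\|_\infty+h\|\nabla_h\eta\|_\infty\le Ch\|\psi\|_{W^{1,\infty}} .$$
* For $\phi\in H$, we have $|a(\eta,\phi)|\le C\nu^{1/2}h^k\|\psi\|_{H^{k+1}}a(\phi,\phi)^{1/2}$.
* For $\phi\in H$ and $\psi\in H^2\cap H_0^1$, we have $a(\psi,\phi)=-\nu(\Delta\psi,\phi)$.

**Theorem 4.** *Let the method be admissible, of order $p\ge2$, with $\kappa>0$. Put*
$$\mathcal E=\tau^p+h^{k+1/2}+\nu^{1/2}h^k .$$
*Suppose that $\|u\|_\infty\le U$ with $U>0$, and that $u$ has norm at most $Q$ in*
$$C^{p+1}([0,T];L^2)\cap C^p([0,T];H^2)\cap C^1([0,T];H^{k+1})\cap C([0,T];W^{1,\infty}).$$
*Suppose also that $\|u_h^j-\Pi u(t_j)\|_+\le Q\mathcal E$ for $0\le j<q$. Then*
$$\max_{n\tau\le T}\|u(t_n)-u_h^n\|\le C\mathcal E$$
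*in each of the following cases:*

1. *$k\ge2$, $\tau U\le c_*h$ and $h\le h_0$;*
2. *$k=1$, $\nu\le h$ and $\tau\le ch$.*

*The constant $c_*>0$ depends only on the method, $k$ and the mesh regularity. The positive constants $C$, $h_0$ and $c$ may also depend on $Q$, $U$, $T$, $\Omega$ and the penalty. None depends on $\nu$, $h$ or $\tau$.*

### 5.2 Proof

Put $w^n=\Pi u(t_n)$ and $e=u_h-w$, both extended as constants to $n<0$. Put $y=\gamma w$ and $\hat e=\gamma e$, so that $v=y+\hat e$. Write $|\phi|_n^2=((A+S^n)\phi,\phi)$. The quantities $I$, $M$ and $D_m$ now refer to $e$. In particular, $I\le C\mathcal E^2$.

**Step 1: consistency.** The pressure gradient is orthogonal to $H$. For $n\ge q$ the error equation is therefore
$$g^n:=(\alpha+X\beta)e^n=-\tau B(v^n,\hat e^n)-\tau S^n\hat e^n-\tau\rho^n .$$
With everything evaluated at level $n$, the residual is
$$\begin{aligned}(\rho,\phi)={}&(\alpha w/\tau-\partial_tu,\phi)+a(\beta w-u,\phi)+b(\hat e,y,\phi)\\&+(y\cdot\nabla\tilde u-u\cdot\nabla u,\phi)+b(y,\eta,\phi)+\sigma_v(\eta,\phi).\end{aligned}$$
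Here $\tilde u=\sum_j\gamma_ju(t_{n-j})$ is the extrapolated exact solution, and $\eta=y-\tilde u=\Pi\tilde u-\tilde u$. We claim that
$$|(\rho^n,\phi)|\le C(\mathcal E+\|\hat e^n\|)(\|\phi\|+|\phi|_n),\qquad\phi\in H. \tag{12}$$

The first, second and fourth terms satisfy this bound by Taylor's formula and the facts listed above. The third is at most $C\|\hat e\|\|\phi\|$, because $\|\nabla_hy\|_\infty\le C$ and $|[y]|=|[\eta]|\le Ch$.

For the last two terms we use the known upwind argument (see [4] and the references there). By skew-symmetry,
$$b(y,\eta,\phi)=-\sum_K(y\cdot\nabla\phi,\eta)_K+\sum_F\int_F(y\cdot\mathbf n)[\phi]\cdot\{\eta\}.$$
By orthogonality we may subtract the cell mean of $y$ in the first sum. That sum is then at most $Ch^{k+1}\|\phi\|$.

In the second sum write $y=v-\hat e$. The part containing $\hat e$ is at most $C\|\hat e\|\|\phi\|$, since $\|\eta\|_\infty\le Ch$. The part containing $v$, and also $\sigma_v(\eta,\phi)$, are at most $CJ|\phi|_n$, where
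$$J^2=\sum_K\int_{\partial K}|v\cdot\mathbf n||\eta|^2\le\sum_K\int_{\partial K}(|y|+|\hat e|)|\eta|^2\le C\big(h^{2k+1}+h^{k+1}\|\hat e\|\big).$$
Thus $J\le C(\mathcal E+\|\hat e\|)$, which proves (12).

**Step 2: stability of the error.** Let $\lambda\le1$ be a constant to be fixed below. By (11), choosing $c_*$ or $c$ small ensures $\operatorname{Co}(w^n)\le\lambda$. Since $\partial_tu$ and $\tau/h$ are bounded, we also have $\operatorname{Co}(\delta^jy^n)\le C\tau$ for $1\le j\le m$.

Assume inductively that
$$\operatorname{Co}(e^n)\le\lambda\qquad\text{for }n<N. \tag{13}$$
Below, $C_1$ denotes constants that depend only on the method, $k$ and the mesh regularity. For $n\le N$, the Courant numbers of $v^n$, $y^n$ and $\hat e^n$ are at most $C_1\lambda$. The same bound holds for $\tau\|S^n\|$.

Split $B(v,\hat e)=B(\hat e,\hat e)+B(y,\hat e)$. Apply Lemma 2 to the first part and (8) to the second. Each term of (8) with $j\ge1$ carries a factor $\operatorname{Co}(\delta^jy^n)\le C\tau$. Therefore
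$$\sum_{n\le N}\|\tau\delta^m[B(v,\hat e)]^n\|^2\le C_1\lambda^2D_m+C\tau\sum_{n=0}^{N-1}\|e^n\|^2 .$$

Next consider $\chi=g+\tau B(v,\hat e)$. It is constant for $n\le0$, and $\|\chi^n\|_-\le C\mathcal E$ for $n<q$. For $n\ge q$, use (12) and $\tau(\|\phi\|^2+|\phi|_n^2)\le C\|\phi\|_+^2$ to get
$$\|\chi^n\|_-^2\le C_1\lambda\tau(S^n\hat e^n,\hat e^n)+C\tau(\mathcal E^2+\|\hat e^n\|^2).$$
Combining these bounds,
$$\sum_{n\le N}\|\delta^mg^n\|_-^2\le C_1\lambda^2D_m+C_1\lambda\tau\sum_{n=q}^N(S^n\hat e^n,\hat e^n)+C\mathcal E^2+C\tau\sum_{n=0}^{N-1}\|e^n\|^2. \tag{14}$$

Since $b(v,\hat e,\hat e)=0$, (12) and Young's inequality give, for $n\ge q$,
$$2(g^n,\hat e^n)\le-2\tau(S^n\hat e^n,\hat e^n)+\tau|\hat e^n|_n^2+C\tau(\mathcal E^2+\|\hat e^n\|^2). \tag{15}$$

Apply Lemma 4 to $e$ with $\varepsilon=1/2$, and insert (14) and (15). The viscous part of $\tau|\hat e^n|_n^2$ is absorbed on the left. Now fix $\lambda$ so that $C_{1/2}C_1\lambda\le\min(\kappa,1)$, where $C_{1/2}$ is the constant of Lemma 4. This choice depends only on the method, $k$ and the mesh regularity. It absorbs the terms containing $D_m$ and $S^n$, leaving
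$$\|e^N\|^2\le\tfrac12M_N+C\mathcal E^2+C\tau\sum_{n=0}^{N-1}M_n .$$
The same inequality holds at every earlier level. Taking the maximum and applying Gronwall's lemma gives $M_N\le C\mathcal E^2$, with $C$ independent of $N\le T/\tau$.

**Step 3: closing the induction.** By (11),
$$\operatorname{Co}(e^N)\le C(\tau/h)\,h^{-d/2}\mathcal E .$$
The starting errors satisfy the same bound.

In case 1, $\mathcal E\le Ch^2$, so the right side is at most $Ch^{1/2}$. In case 2, $\mathcal E\le Ch^{3/2}$, so it is at most $C\tau/h$. It is therefore at most $\lambda$ once $h_0$, respectively $c$, is small enough. This starts and continues the induction (13).

Adding the interpolation error completes the proof. ∎

## 6. Scope

In Theorem 1, (CFL) is a hypothesis on the computed solution, which can be checked during a run. For smooth flows, the proof of Theorem 4 establishes it. It can also be guaranteed for arbitrary data. Take $f=0$, a quasi-uniform mesh, and upwind or no stabilization. Then (4), (11) and induction give (CFL) for all time whenever
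$$\tau(\|u^0\|^2+I)^{1/2}\le ch^{1+d/2},$$
with $c$ independent of $\nu$.

The thresholds $\lambda$ and $c_*$ have not been optimized, and I do not claim that they reach the linear stability limit. The time step is constant and there is no pressure splitting. The positive results exclude a Crank–Nicolson implicit part, which violates (M2). As in [1–5], the error constant depends on norms of the exact solution, and these may grow as $\nu\to0$. The constants of Theorem 1 involve no such norms.

## References

1. E. Burman, D. Garg, J. Guzmán, *Implicit-explicit Crank–Nicolson scheme for Oseen's equation at high Reynolds number*, arXiv:2405.12562.
2. E. Burman, D. Garg, J. Guzmán, *Implicit-explicit time discretization for Oseen's equation at high Reynolds number with application to fractional step methods*, SIAM J. Numer. Anal. 61 (2023), 2859–2886.
3. B. García-Archilla, J. Novo, *Robust error bounds for the Navier–Stokes equations using implicit-explicit second order BDF method with variable steps*, arXiv:2112.12446.
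4. Y. Han, Y. Hou, X. Zhao, *Numerical analysis of an H(div)-conforming divergence-free DG method with a second-order explicit Runge–Kutta scheme for incompressible flows*, arXiv:2504.18903.
5. B. García-Archilla, V. John, J. Novo, *Error analysis of BDF schemes for the evolutionary incompressible Navier–Stokes equations*, arXiv:2506.16917.
6. Q. Ding, Y. Luo, S. Mao, *Stability and error analysis of IMEX-BDFk finite element schemes for the incompressible Navier–Stokes system*, arXiv:2607.23635.
7. K. Cheng, C. Wang, *Long time stability of high order multistep numerical schemes for two-dimensional incompressible Navier–Stokes equations*, SIAM J. Numer. Anal. 54 (2016), 3123–3144.
8. F. Huang, J. Shen, X. Wang, *High-order long-time stable methods for the forced incompressible Navier–Stokes equations*, arXiv:2611.10436.
9. Z. Sun, C.-W. Shu, *Strong stability of explicit Runge–Kutta time discretizations*, SIAM J. Numer. Anal. 57 (2019).
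10. E. Tadmor, *Runge–Kutta methods are stable*, arXiv:2312.15546.
11. E. Burman, P. Hansbo, M. G. Larson, *Normal equations and discrete energy structures for high-order streamline diffusion*, arXiv:2609.12506.
12. H. Ranocha, *On strong stability of explicit Runge–Kutta methods for nonlinear semibounded operators*, IMA J. Numer. Anal. 41 (2021).
13. H. Ranocha, L. Lóczi, D. I. Ketcheson, *General relaxation methods for initial-value problems with application to multistep schemes*, arXiv:2003.03012.
14. F. Huang, J. Shen, *Stability and error analysis of a class of high-order IMEX schemes for Navier–Stokes equations with periodic boundary conditions*, SIAM J. Numer. Anal. 59 (2021).
15. E. Hairer, G. Wanner, *Solving Ordinary Differential Equations II*, 2nd ed., Springer, 1996, Chapter V.
16. V. Maz'ya, T. Shaposhnikova, *On pointwise interpolation inequalities for derivatives*, Math. Bohem. 124 (1999).
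17. D. Boffi, F. Brezzi, M. Fortin, *Mixed Finite Element Methods and Applications*, Springer, 2013, Chapter 2.
18. D. A. Di Pietro, A. Ern, *Mathematical Aspects of Discontinuous Galerkin Methods*, Springer, 2012, Chapter 4.
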